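\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A Short Proof of the Sharp Lov\'asz-Theta Bound\\ on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Potechin and Xu recently proved that $\vartheta(G(n,\frac12))=(1+o(1))\sqrt n$
with high probability, by building a dual witness out of graph matrices and
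determining their norms up to the leading constant. We give a short proof that
builds no witness and uses no random matrix theory. It also lowers the relative
error from $(\log\log n)^{-1+o(1)}$ to $O(\log\log n/\sqrt{\log n})$.

Call a solution of the primal SDP \emph{flat} if every set of at most $n^{5/3}$
off-diagonal entries has small $\ell_2$ norm. The theorem follows from two
statements, each of which holds with high probability:
\begin{enumerate}
\item Every flat solution has value at most $(1+o(1))\sqrt n$. Otherwise, the
pigeonhole principle would give two nearly complementary graphs whose solutions
have the same rounded diagonal, contradicting positive semidefiniteness.
\item Some nearly optimal solution is flat. To find one, delete a few random
vertices, solve the SDP on what remains, and average over the deletion.
\end{enumerate}
\end{abstract}

\paragraph{AI Disclosure}
The proof was found and written by an AI system. It has not been refereed or
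machine-checked.

\section{Introduction}

The Lov\'asz-Theta function \cite{Lov79} is the basic semidefinite relaxation of
the independence number. We work with the following form of it, which is
\cite[Theorem 5]{Lov79} after a rescaling of the vectors.

\begin{definition}[Primal SDP]\label{def:sdp}
Let $G$ be a graph on $[n]$. Then $\vartheta(G)$ is the maximum of
$\sum_{i=1}^n\langle v_i,v_0\rangle$ over real vectors $v_0,v_1,\dots,v_n$ with
\[
\|v_0\|=1,\qquad \|v_i\|^2=\langle v_i,v_0\rangle\ \ (i\in[n]),\qquad
\langle v_i,v_j\rangle=0\ \ (\{i,j\}\in E(G)).
\]
\end{definition}

For $G\sim G(n,1/2)$, Juh\'asz \cite{Juh82} showed that $\vartheta(G)$ has order
$\sqrt n$, and the spectral norm of the signed adjacency matrix gives the upper
bound $(2+o(1))\sqrt n$. Coja-Oghlan \cite{Coj05} and Arora and Bhaskara
\cite{AB} proved strong concentration results, but these do not locate the mean.
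The leading constant was conjectured to be $1$; see
\cite[Conjecture 17]{BDLNR26}. Feige and Grinberg \cite{FG25} gave a heuristic
argument for the upper bound $1.55\sqrt n$.

Potechin and Xu \cite{PX26} settled the problem, and theirs is the only earlier
proof we know of. They construct a dual witness by an iteration on graph matrices,
and its analysis requires sharp trace-moment bounds and a form of free
independence. The constant $1$, however, has a much simpler explanation:
$\vartheta(G)\vartheta(\overline G)=n$ for vertex-transitive graphs
\cite[Theorem 8]{Lov79}, and $G(n,1/2)$ has the same law as its complement. Since a
random graph typically has no nontrivial automorphism, this leaves a question.

\begin{center}
Can the complementation argument be made to work without vertex-transitivity?
\end{center}

We show that it can.

\subsection{Our Results}

Throughout, logarithms are natural unless a base is shown, $n$ is sufficiently
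large, and
\[
\delta\coloneqq\frac{20\log\log n}{\sqrt{\log n}} .
\]

\begin{theorem}[Main Theorem]\label{thm:main}
Let $G\sim G(n,1/2)$. With probability $1-o(1)$,
\[
\vartheta(G)\le(1+3\delta)\sqrt n .
\]
\end{theorem}

Known results then supply the lower bound, a small failure probability and the
expectation (Appendix~\ref{app:cor}).

\begin{corollary}\label{cor:main}
With probability at least $1-\exp(-\sqrt n/\log n)$ we have
$|\vartheta(G)-\sqrt n|\le4\delta\sqrt n$. Moreover,
$\sqrt n\le\E\,\vartheta(G)\le(1+5\delta)\sqrt n$.
\end{corollary}

\paragraph{Comparison with the Graph Matrix Proof}
Theorem~\ref{thm:main} implies the main theorem of \cite{PX26}, where the relative
error is $(\log\log n)^{-1+o(1)}$. Its proof uses nothing from that paper. The only
outside inputs are the three textbook facts in Section~\ref{sec:prelim}. On the
other hand, \cite{PX26} gives an explicit witness and results on the spectra of
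graph matrices, and our argument gives neither.

\paragraph{Related Work and Sources of Ideas}
The case $G'=\overline G$ of Lemma~\ref{lem:pair} goes back to Lov\'asz
\cite{Lov79}. Chen, Hu, Hu, Wang and Yang \cite{CHHWY26} use complementation,
together with a Gaussian analysis of a fixed-point equation, to find the sharp
constant for random circulant graphs of odd order, which are vertex-transitive.
The closest precursor of our flatness estimate is the work of Arora and Bhaskara
\cite{AB}, who obtain concentration by showing that the vectors of an optimal
solution have roughly equal lengths.

Three other devices are borrowed. Finding two nearly antipodal points of the cube
in one pigeonhole class is the idea behind partial colorings in discrepancy theory
\cite{Spe85}, where Kleitman's theorem \cite{Kle66} is used. Compressing an SDP
solution by a random projection, in order to take a union bound over random edges,
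appears in \cite{MMV12}; our compression is the sign sketch of \cite{GW95,Cha02}.
Cutting a Fourier expansion at logarithmic degree and applying hypercontractivity
below the cut follows \cite{KKL88}.

\section{Preliminaries and Technical Overview}

\subsection{Feasible Solutions and Standard Tools}\label{sec:prelim}

A \emph{pair} is a two-element subset of $[n]$, and $N=\binom n2$ is the number of
pairs. For a symmetric matrix $X$ and a pair $e=\{i,j\}$, write $X_e=X_{ij}$. The
diagonals of $X$ and $X'$ are denoted by $x$ and $x'$.

Let $\K(G)$ be the set of Gram matrices $X=(\langle v_i,v_j\rangle)_{i,j\in[n]}$ of
feasible solutions in Definition~\ref{def:sdp}. Equivalently, $X\in\K(G)$ if and
only if
\[
\begin{pmatrix}1&x^\top\\ x&X\end{pmatrix}\succeq0
\qquad\text{and}\qquad X_e=0\ \text{ for all } e\in E(G).
\]
The first condition says that $X\succeq xx^\top$, and it forces $0\le x_i\le1$. So
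$\K(G)$ is convex and compact, and $\vartheta(G)=\max_{X\in\K(G)}\Tr X$. Replacing
some of $v_1,\dots,v_n$ by zero preserves feasibility.

\begin{fact}[Bounded Differences \cite{McD89}]\label{fact:mcd}
Let $f$ be a function of $m$ independent random variables that changes by at most
$c$ when one variable is changed. Then
$\Pr[|f-\E f|\ge t]\le2\exp(-2t^2/(mc^2))$ for all $t>0$.
\end{fact}

\begin{fact}[Random Hyperplanes; see \cite{GW95}]\label{fact:arcsin}
For unit vectors $u,v$ and a standard Gaussian vector $g$, we have
$\E[\sgn\langle g,u\rangle\,\sgn\langle g,v\rangle]
=\frac2\pi\arcsin\langle u,v\rangle$.
\end{fact}

\begin{fact}[Bonami's Lemma; see {\cite[Section 9.1]{OD14}}]\label{fact:bonami}
A real polynomial $f$ of degree at most $d$ in independent uniform signs satisfies
$\E f^4\le9^d(\E f^2)^2$.
\end{fact}

\subsection{Nearly Complementary Graphs}

The constant $1$ comes from the following inequality.

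\begin{lemma}[Pairing Two Solutions]\label{lem:pair}
Let $X\in\K(G)$ and $X'\in\K(G')$, and let $D$ be the set of common non-edges of
$G$ and $G'$. Then
\[
\langle x,x'\rangle^2\le\langle x,x'\rangle+\sum_{e\in D}\bigl(X_e^2+(X'_e)^2\bigr).
\]
\end{lemma}

\begin{proof}
Since $X\succeq xx^\top$ and $X'\succeq x'x'^\top$, we have
$\langle X,X'\rangle\ge x^\top X'x\ge\langle x,x'\rangle^2$. On the other hand,
$X_eX'_e=0$ for $e\notin D$, so
$\langle X,X'\rangle=\langle x,x'\rangle+2\sum_{e\in D}X_eX'_e$. Now use
$2ab\le a^2+b^2$.
\end{proof}

If $G'=\overline G$, then $D$ is empty and $\langle x,x'\rangle\le1$. If also
$x'=x$, then $\|x\|_2\le1$ and hence $\Tr X\le\sqrt n$. We cannot expect $G$ and
$\overline G$ to share a diagonal. But a rounded diagonal takes only $O(n\log n)$
bits to describe, while a graph takes $N$ bits. Many graphs therefore share one,
and among them are two that are complementary on all but $n^{5/3}$ pairs. This
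suggests the following definition.

\begin{definition}[Flat Solutions]
A symmetric matrix $X$ is \emph{flat} if $\sum_{e\in D}X_e^2\le\delta$ for every
set $D$ of at most $n^{5/3}$ pairs.
\end{definition}

\begin{proposition}[Flat Solutions Have Small Value]\label{prop:small}
For $G\sim G(n,1/2)$, with probability $1-o(1)$, every flat $X\in\K(G)$ satisfies
$\Tr X\le(1+\delta)\sqrt n+1$.
\end{proposition}

We prove this in Section~\ref{sec:small}.

\subsection{Making a Solution Flat}

It remains to show that flatness costs almost nothing.

\begin{proposition}[Flat Solutions Are Nearly Optimal]\label{prop:flat}
For $G\sim G(n,1/2)$, with probability $1-o(1)$, some flat $Y\in\K(G)$ satisfies
$\Tr Y\ge(1-\delta)\vartheta(G)$.
\end{proposition}

In Section~\ref{sec:frob} we show that all feasible solutions have polylogarithmic
Frobenius norm. This leaves open the possibility that the norm sits on a few
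entries, whose positions depend on $G$. In Section~\ref{sec:flat} we spread it out
by averaging optimal solutions of random induced subgraphs. The average is exactly
feasible and loses at most a $\delta$ fraction of the value. Its entries are also
close to low-degree polynomials in the edge variables, and such polynomials are
rarely large.

\subsection{Assembling the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With probability $1-o(1)$, the conclusions of Propositions~\ref{prop:small}
and~\ref{prop:flat} both hold. Then
\[
(1-\delta)\vartheta(G)\le\Tr Y\le(1+\delta)\sqrt n+1,
\]
which gives $\vartheta(G)\le(1+3\delta)\sqrt n$ for large $n$.
\end{proof}

\section{Bounding Flat Solutions via Isoperimetry}\label{sec:small}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Fix $z\in\{0,\frac1n,\frac2n,\dots,1\}^n$ with $\|z\|_2^2>1+2\delta$. Let $\A_z$
be the family of graphs $G$ for which some flat $X\in\K(G)$ has $x\ge z$
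coordinatewise.

Any two graphs $G,G'\in\A_z$, distinct or not, have more than $n^{5/3}$ common
non-edges. Indeed, take flat solutions for them as in the definition of $\A_z$,
and put $t=\langle x,x'\rangle\ge\|z\|_2^2>1+2\delta$. With at most $n^{5/3}$
common non-edges, Lemma~\ref{lem:pair} would give $t(t-1)\le2\delta$, which is
false.

Suppose $\A_z$ is nonempty, and let $f(H)=\min_{G\in\A_z}|E(H)\triangle E(G)|$.
Then $f=0$ on $\A_z$. By the previous paragraph, $f>n^{5/3}$ on the family of
complements $\{\overline G:G\in\A_z\}$. So one of these two families is contained
in $\{|f-\E f|\ge n^{5/3}/2\}$. They have the same probability under $G(n,1/2)$,
and changing one pair changes $f$ by at most $1$. Fact~\ref{fact:mcd} therefore
gives
\[
\Pr[G\in\A_z]\le2\exp\bigl(-n^{10/3}/(2N)\bigr)\le2\exp(-n^{4/3}).
\]

There are at most $(n+1)^n$ choices of $z$, so with probability $1-o(1)$ the graph
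$G$ lies in none of the families $\A_z$. In that case take any flat $X\in\K(G)$,
and obtain $z$ by rounding each $x_i$ down to a multiple of $1/n$. Then
$\|z\|_2^2\le1+2\delta$, and
\[
\Tr X\le\sum_iz_i+1\le\sqrt{n(1+2\delta)}+1\le(1+\delta)\sqrt n+1.\qedhere
\]
\end{proof}

\section{Frobenius Norm Bounds for Feasible Solutions}\label{sec:frob}

We first treat unit vectors. The idea is that strongly correlated pairs are
non-edges with a short joint description, and a random graph has no large set of
non-edges with a short description.

\begin{lemma}[Unit Vectors]\label{lem:unit}
There is $K=O(\log n)$ such that $G\sim G(n,1/2)$ has the following property with
probability at least $1-2n^{-3}$. For every $S\subseteq[n]$ and all unit vectors
$(u_i)_{i\in S}$ with $u_i\perp u_j$ whenever $\{i,j\}\in E(G[S])$,
\[
\sum_{i,j\in S}\langle u_i,u_j\rangle^2\le K^2|S| .
\]
\end{lemma}

\begin{proof}
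A \emph{sketch} of size $m\ge1$ and length $r\ge1$ consists of a set
$S\subseteq[n]$ with $|S|=m$ and a string $s_i\in\{\pm1\}^r$ for each $i\in S$. It
determines the set of pairs
\[
T=\bigl\{\{i,j\}\subseteq S:\ i\ne j,\ |\langle s_i,s_j\rangle|>2\sqrt{r\log n}\bigr\}.
\]
There are at most $n^m2^{mr}$ such sketches, and for each of them $T$ contains no
edge of $G$ with probability $2^{-|T|}$. We have
$\sum_{m,r\ge1}n^m2^{mr}\cdot2^{-m(2r+4\log_2n)}\le2n^{-3}$. So with probability at
least $1-2n^{-3}$, every sketch satisfies
\begin{equation}\label{eq:sketch}
T\cap E(G)=\emptyset\quad\Longrightarrow\quad|T|\le m(2r+4\log_2n).
\end{equation}

Assume this. Let $(u_i)_{i\in S}$ be as in the statement, with $|S|=m\ge1$. Fix
$\tau\in(0,1]$ and put $r=\lceil40\log n/\tau\rceil$. Draw independent standard
Gaussian vectors $g_1,\dots,g_r$ and set $s_i=(\sgn\langle g_a,u_i\rangle)_{a\le r}$.
By Facts~\ref{fact:mcd} and~\ref{fact:arcsin}, for each pair in $S$ the inequality
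\[
\Bigl|\langle s_i,s_j\rangle-\frac{2r}{\pi}\arcsin\langle u_i,u_j\rangle\Bigr|
\le2\sqrt{r\log n}
\]
fails with probability at most $2n^{-2}$. As there are fewer than $n^2/2$ pairs,
some outcome satisfies all these inequalities. Consider the resulting sketch.

Its set $T$ contains no pair with $u_i\perp u_j$, and hence no edge. It contains
every pair with $\langle u_i,u_j\rangle^2\ge\tau$, because for such a pair
\[
\frac{2r}{\pi}\,|\arcsin\langle u_i,u_j\rangle|\ge\frac{2r\sqrt\tau}{\pi}
\ge\frac{2\sqrt{40}}{\pi}\sqrt{r\log n}>4\sqrt{r\log n}.
\]
By \eqref{eq:sketch}, the number of pairs with $\langle u_i,u_j\rangle^2\ge\tau$ is
thus $O(m\log n/\tau)$, uniformly in $\tau$. Integrating over $\tau$, with the
trivial count for $\tau<1/n$, gives
\[
\sum_{i,j\in S}\langle u_i,u_j\rangle^2
\le m+\frac{m^2}{n}+O(m\log n)\int_{1/n}^1\frac{d\tau}{\tau}=O(m\log^2n).\qedhere
\]
\end{proof}

\begin{lemma}[Feasible Solutions]\label{lem:frob}
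For $G\sim G(n,1/2)$, we have
$M\coloneqq\E\max_{X\in\K(G)}\|X\|_F^2=O(\log^6n)$.
\end{lemma}

\begin{proof}
Always $\|X\|_F\le\Tr X\le n$, so graphs without the property in
Lemma~\ref{lem:unit} contribute at most $2/n$ to $M$. Suppose $G$ has the property,
and let $X\in\K(G)$ come from vectors $v_0,\dots,v_n$. Relabel the vertices so that
the nonzero diagonal entries are $x_1\ge\dots\ge x_m>0$, and put $x_{m+1}=0$. For
$i,k\le m$ define
\[
u_i=v_i/\sqrt{x_i},\qquad P_k=\sum_{i\le k}u_iu_i^\top .
\]
Lemma~\ref{lem:unit} says that $\|P_k\|_F\le K\sqrt k$. Since
$\langle u_i,v_0\rangle^2=x_i$, we get $kx_k\le v_0^\top P_kv_0\le K\sqrt k$, that
is, $x_k\le K/\sqrt k$. Finally, $X$ has the same Frobenius norm as
$\sum_{i\le m}v_iv_i^\top=\sum_{k\le m}(x_k-x_{k+1})P_k$, so
\begin{align*}
\|X\|_F\le K\sum_{k\le m}(x_k-x_{k+1})\sqrt k
&=K\sum_{k\le m}x_k\bigl(\sqrt k-\sqrt{k-1}\bigr)\\
&\le K^2\sum_{k\le m}\frac1k=O(\log^3n).\qedhere
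\end{align*}
\end{proof}

\section{Flat Solutions via Vertex Deletion}\label{sec:flat}

For $S\subseteq[n]$, consider the matrices in $\K(G)$ that vanish outside
$S\times S$. Those of largest trace form a nonempty compact convex set. Let
$X^S=X^S(G)$ be its unique element of least Frobenius norm. Then $X^S$ depends on
$G$ only through $G[S]$, and by uniqueness it commutes with relabeling the
vertices.

\begin{definition}[Averaged Solution]
Let $S$ contain each vertex with probability $1-\delta$, independently of the other
vertices and of $G$. Define $Y=Y(G)\coloneqq\E_S\,X^S(G)$.
\end{definition}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
We check that $Y$ has the required properties.

\paragraph{Feasibility and Value}
By convexity, $Y\in\K(G)$. Let $X$ be optimal for $G$. Zeroing its rows and columns
outside $S$ shows that $\Tr X^S\ge\sum_{i\in S}x_i$. Hence
$\Tr Y\ge(1-\delta)\vartheta(G)$ for every $G$.

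\paragraph{Fourier Decay}
Identify $G$ with a uniform point of $\{\pm1\}^N$. The Fourier coefficients of a
function of $G$ are then indexed by sets $F$ of pairs. Let $V(F)$ be the set of
endpoints of these pairs, so that $|V(F)|\ge\sqrt{2|F|}$. By symmetry,
$\sigma^2\coloneqq\E_{G,S}(X^S_e)^2$ is the same for all pairs $e$, and therefore
$N\sigma^2\le M$, with $M$ as in Lemma~\ref{lem:frob}.

Since $X^S_e$ is a function of $G[S]$, its coefficient $\widehat{X^S_e}(F)$
vanishes unless $V(F)\subseteq S$. By Cauchy--Schwarz,
\begin{equation}\label{eq:decay}
\begin{aligned}
\widehat{Y_e}(F)^2
=\Bigl(\E_S\bigl[\mathbf 1_{V(F)\subseteq S}\,\widehat{X^S_e}(F)\bigr]\Bigr)^2
&\le(1-\delta)^{|V(F)|}\;\E_S\bigl[\widehat{X^S_e}(F)^2\bigr]\\
&\le\exp\bigl(-\delta\sqrt{2|F|}\bigr)\;\E_S\bigl[\widehat{X^S_e}(F)^2\bigr].
\end{aligned}
\end{equation}
Put $d=\frac18\log n$, so that $\delta\sqrt{2d}=10\log\log n$ and $3^d\le n^{1/7}$.
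Write $Y_e=\ell_e+h_e$, where $\ell_e$ collects the Fourier terms with $|F|\le d$.
Summing \eqref{eq:decay} over $F$ and using Parseval's identity gives
\[
\E\,\ell_e^2\le\sigma^2,\qquad\E\,h_e^2\le\frac{\sigma^2}{(\log n)^{10}} .
\]
Fact~\ref{fact:bonami} then gives $\E\,\ell_e^4\le n^{2/7}\sigma^4$.

\paragraph{Flatness}
Let $\Phi(G)$ be the maximum of $\sum_{e\in D}Y_e^2$ over sets $D$ of at most
$n^{5/3}$ pairs. Using $Y_e^2\le2\ell_e^2+2h_e^2$ and Cauchy--Schwarz,
\[
\Phi\le2n^{5/6}\Bigl(\sum_e\ell_e^4\Bigr)^{1/2}+2\sum_eh_e^2,
\]
where both sums now run over all pairs. Take expectations, and use Jensen's
inequality, $N\sigma^2\le M$ and $\sqrt N\ge n/2$:
\[
\E\,\Phi\le2n^{5/6+1/7}\sqrt N\,\sigma^2+\frac{2N\sigma^2}{(\log n)^{10}}
\le\frac{4M}{n^{1/42}}+\frac{2M}{(\log n)^{10}}
=O\Bigl(\frac1{(\log n)^4}\Bigr).
\]
The last step is Lemma~\ref{lem:frob}. By Markov's inequality,
$\Pr[\Phi>\delta]=o(1)$. Thus $Y$ is flat with probability $1-o(1)$.
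\end{proof}

\appendix
\section{Deferred Details for Corollary~\ref{cor:main}}\label{app:cor}

We use two published results, neither of which is needed for
Theorem~\ref{thm:main}.
\begin{enumerate}
\item Every graph on $n$ vertices satisfies
$\vartheta(G)\vartheta(\overline G)\ge n$ \cite{Lov79}.
\item Let $G\sim G(n,1/2)$ with $n$ large, and let $m$ be a median of
$\vartheta(G)$. If $\xi\ge\max\{10,\sqrt m\}$, then
$\Pr[\vartheta(G)\ge m+\xi]\le30\exp(-\xi^2/(5m+10\xi))$
\cite[Theorem 1 of the arXiv version]{Coj05}.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:main} gives $m\le(1+3\delta)\sqrt n$. Apply the second result with
$\xi=\delta\sqrt n$ to both $G$ and $\overline G$. Outside an event of probability
at most $60\exp(-\delta^2\sqrt n/6)\le\exp(-\sqrt n/\log n)$, both $\vartheta(G)$
and $\vartheta(\overline G)$ are at most $(1+4\delta)\sqrt n$. The first result
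then gives $\vartheta(G)\ge(1-4\delta)\sqrt n$.

Since $\vartheta(G)\le n$ always, it follows that
$\E\,\vartheta(G)\le(1+5\delta)\sqrt n$. Finally,
$\E\,\vartheta(G)=\frac12\E[\vartheta(G)+\vartheta(\overline G)]\ge\sqrt n$ by the
first result and the AM--GM inequality.
\end{proof}

\end{document}
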